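\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Inclusions of Hardy spaces]{Inclusions of Hardy spaces and changes of variables on homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
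\subjclass[2020]{42B30, 42B35, 22E25, 30L10}

\begin{abstract}
We determine when the Hardy space of one group of dilations, not necessarily diagonalizable, is contained in that of another. More generally, for every $p\in(0,1]$ we characterize the homeomorphisms between two homogeneous groups which carry $H^p$ boundedly into $H^p$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected, simply connected nilpotent Lie group, identified with its Lie algebra $\g$ through the exponential map. We call a derivation $A$ of $\g$ \emph{admissible} if its eigenvalues have positive real parts. It generates the automorphic dilations
\[
\delta^A_r=\exp(\ln(r)A),\qquad r>0,
\]
and we refer to $G$ with these dilations as a homogeneous group, even if $A$ is not diagonalizable. For $p\in(0,1]$, the Hardy space $H^p_A=H^p_A(G)$ consists of the tempered distributions $f$ whose grand maximal function
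\[
\Mm_A f=\sup_{\|\phi\|_N\leq 1}\ \sup_{r>0}\ r^{-\tr(A)}\,|f*(\phi\circ\delta^A_{1/r})|
\]
is in $L^p$, and $\|f\|_{H^p_A}=\|\Mm_Af\|_p$. Here $\|\cdot\|_N$ is a Schwartz norm of large order. These spaces include those of Folland and Stein~\cite{FS} and those of Bownik~\cite{Bow}; see Remark~\ref{rem:known}.

For diagonalizable $A$ and $B$ with positive eigenvalues, Bruno and van Velthoven~\cite{BvV} proved that $H^p_A=H^p_B$ if and only if $A=cB$ for some $c>0$. Our purpose is to dispense with three assumptions of that theorem: that the spaces be equal, that the dilations be diagonalizable, and that the spaces live on the same group. The first two are removed by the following result, in which $A^\flat$ is the linear map obtained from the Jordan form of $A$ by replacing each eigenvalue with its real part.

\begin{theorem}\label{thm:inclusion}
Let $A,B$ be admissible derivations of $\g$ and $p,q\in(0,1]$. Then $H^p_A\subseteq H^q_B$ if and only if $p=q$ and $A^\flat=cB^\flat$ for some $c>0$. In this case the two spaces are equal.
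\end{theorem}

Thus two distinct Hardy spaces on $G$ are never nested. To remove the third assumption, let $G'$ be a second group, with admissible derivation $B$, and let $\mu,\nu$ be Haar measures on $G,G'$. Multiplying $B$ by a positive number does not affect $H^p_B$, so we may suppose that $\tr(A)=\tr(B)$. We identify the two groups by an arbitrary homeomorphism $F\colon G\to G'$. The push-forward of $f\in L^1(G)$ is the finite measure
\[
\langle F_*f,\varphi\rangle=\int_G(\varphi\circ F)\,f\,d\mu ;
\]
it equals $f\circ F^{-1}$ if $F$ preserves Haar measure. Bounded functions in $H^p_A$ are integrable, and we say that $F_*$ is \emph{bounded from $H^p_A(G)$ to $H^p_B(G')$} if $\|F_*f\|_{H^p_B}\lesssim\|f\|_{H^p_A}$ for all of them.

We equip $G$ and $G'$ with their homogeneous quasi-distances $d_A$ and $d_B$. Recall that $F$ is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $d_A(x,x')\leq t\,d_A(x,x'')$ implies $d_B(Fx,Fx')\leq\eta(t)\,d_B(Fx,Fx'')$. We write $\Pp^A_p$ for the polynomials on $G$ of homogeneous degree at most $\tr(A)(1/p-1)$. Our main result is the following.

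\begin{theorem}\label{thm:main}
Let $F\colon G\to G'$ be a homeomorphism, and suppose $\tr(A)=\tr(B)$.
\begin{enumerate}
\item[(a)] $F_*$ is bounded from $H^1_A(G)$ to $H^1_B(G')$ if and only if $F$ is quasisymmetric and there are $C,\theta>0$ such that, for all balls $Q$ and Borel sets $E\subseteq Q$,
\begin{equation}\label{Ainf}
\frac{\mu(E)}{\mu(Q)}\leq C\bigg(\frac{\nu(F(E))}{\nu(F(Q))}\bigg)^{\theta}.
\end{equation}
\item[(b)] For $p<1$, $F_*$ is bounded from $H^p_A(G)$ to $H^p_B(G')$ if and only if $F$ is Lipschitz and $P\circ F\in\Pp^A_p$ for all $P\in\Pp^B_p$.
\item[(c)] For $p\leq 1/2$, the condition in \textup{(b)} holds if and only if $F(x)=y_0\Phi(x)$, where $y_0\in G'$ and $\Phi$ is a Lie group isomorphism with $\Phi A^\flat=B^\flat\Phi$.
\end{enumerate}
\end{theorem}

Condition \eqref{Ainf} is Muckenhoupt's $A_\infty$ condition on the Jacobian of $F$. Nothing beyond continuity is assumed about $F$ and $F^{-1}$. By (c), for $p\leq1/2$ the Hardy space determines the group law as well as the dilations. The value $1/2$ is optimal (Remark~\ref{rem:sharp}).

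On $\R^n$, the expansive matrices with equal Hardy spaces were classified in~\cite{Bow,BW}. Besov, Triebel--Lizorkin and local Hardy spaces on $\R^n$ were treated in~\cite{CF,KvVV,vVV}. Like~\cite{BvV}, these classifications concern equality of two spaces on one group. The proofs in \cite{Bow,BvV} move an atom by both groups of dilations, a method which is not available for a general $F$.

Part (a) is dual to a statement on $BMO$ with a history of its own. Reimann~\cite{Rei} showed that quasiconformal maps of $\R^n$, $n\geq2$, preserve $BMO$, and proved the converse under differentiability assumptions. Jones~\cite{Jon} settled the case $n=1$. Astala~\cite{Ast} traded differentiability for a localized form of the preservation property, and this was carried over to Carnot groups in~\cite{VG}. Gotoh~\cite{Got} described the maps preserving $BMO$ by a density condition on pairs of sets, which was extended to metric spaces in~\cite{KKMS}. Korte, Marola and Saari~\cite{KMS} obtained Reimann's theorem on Carnot groups for maps that are Pansu differentiable almost everywhere, and recorded as open the question whether preservation of $BMO$ alone forces quasiconformality. On $\R^n$ this was recently answered affirmatively by Wen and Zhou~\cite{WZ}, through Sobolev regularity and approximate differentiability. The Euclidean case is therefore not new.

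Theorem~\ref{thm:bmo} below gives an affirmative answer on all homogeneous groups, and on a large class of metric spaces. It allows different source and target, and it holds on open subsets. The proof does not differentiate $F$, and in this generality one cannot: on $\R^2$ with dilations $(rx,r^2y)$, the map $(x+w(y),y)$ preserves $BMO$ for every $\frac12$-H\"older function $w$, even a nowhere differentiable one.

Section~\ref{sec:norms} deals with quasi-norms and polynomials, and Section~\ref{sec:hardy} with the facts on $H^p_A$ that we need. Section~\ref{sec:bmo}, which is the core of the paper, studies homeomorphisms preserving $BMO$. Theorems~\ref{thm:inclusion} and~\ref{thm:main} are proved in Section~\ref{sec:proofs}, together with some consequences.

\subsection*{Setting and notation}
The identity of $G$ is $e$, and $\|\cdot\|$ denotes a Euclidean norm on $\g$ and the corresponding operator norm. In exponential coordinates the group law is polynomial, automorphisms are linear, and $\mu$ is Lebesgue measure. We put
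\[
\|\phi\|_N=\max_{|I|\leq N}\sup_x\,(1+\|x\|)^N|\partial^I\phi(x)|,\qquad f*\phi(x)=\int_G f(y)\phi(y^{-1}x)\,d\mu(y).
\]
The open ball with centre $x$ and radius $r$ is $\Bb(x,r)$, and $\lambda\Bb(x,r)=\Bb(x,\lambda r)$. The uncentred Hardy--Littlewood maximal operator is $M$. The symbols $\lesssim$ and $\asymp$ have their usual meaning. We drop $A$ from the notation when this causes no confusion.

\section{Homogeneous quasi-norms and polynomials}\label{sec:norms}
A \emph{homogeneous quasi-norm} for $A$ is a continuous function $\rho_A\colon G\to[0,\infty)$ that vanishes only at $e$ and satisfies $\rho_A(x^{-1})=\rho_A(x)$ and $\rho_A(\delta_rx)=r\rho_A(x)$. One is given by $\rho_A(x)=1/r$, where $r$ solves $\int_0^r\|\delta_tx\|^2\,dt/t=1$. Every $x\neq e$ is a dilate of a Euclidean unit vector, and $\|\delta_r\|\lesssim\max\{r^c,r^{1/c}\}$ for some $c\in(0,1)$. Hence all quasi-norms for $A$ are equivalent, and
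\begin{equation}\label{powers}
\min\{\rho(x)^c,\rho(x)^{1/c}\}\lesssim\|x\|\lesssim\max\{\rho(x)^c,\rho(x)^{1/c}\}.
\end{equation}
By homogeneity and compactness, $d_A(x,y)=\rho_A(x^{-1}y)$ is a quasi-distance.

For small $\eps>0$, the function $d_A^{\,\eps}$ is comparable to a metric \cite[Proposition 14.5]{Hei}. It is then also comparable to the metric
\[
\inf\Big\{\sum\nolimits_{j=1}^m d_A(x_{j-1},x_j)^\eps\colon x_0=x,\ x_m=y\Big\},
\]
which is left invariant and homogeneous of degree one for $A/\eps$; see~\cite{HS,LN} for finer results. Theorems~\ref{thm:inclusion} and~\ref{thm:main} are unaffected by rescaling the derivations and by changing the quasi-norms. From Section~\ref{sec:hardy} on we therefore assume that
\begin{equation}\label{normalization}
\tr(A)=\tr(B)=D\quad\text{and}\quad d_A,\ d_B\ \text{are metrics}.
\end{equation}
Balls of radius $r$ then have measure a constant times $r^D$.

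The next result extends \cite[Proposition 2.1]{BvV}. For discrete dilations of $\R^n$, compare \cite[Theorem 7.9]{CF}.

\begin{proposition}\label{prop:norms}
For admissible derivations $A,B$ of $\g$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho_B\lesssim\rho_A$;
\item[(ii)] $\sup_{r>0}\|\delta^B_{1/r}\delta^A_r\|<\infty$;
\item[(iii)] $A^\flat=B^\flat$.
\end{enumerate}
In particular, \textup{(i)} implies $\rho_B\asymp\rho_A$.
\end{proposition}
\begin{proof}
Condition (i) says that the linear maps $\delta^B_{1/r}\delta^A_r$ send $\{\rho_A\leq1\}$ into one bounded set, which is (ii). The map $A-A^\flat$ commutes with $A$ and generates a bounded group, and likewise for $B$. So (ii) holds if and only if $T(t)=\exp(-tB^\flat)\exp(tA^\flat)$ is bounded on $\R$. The entries of $T(t)$ are finite sums of terms $P(t)\exp(\lambda t)$, with $P$ a polynomial and $\lambda$ real. Such a sum is bounded on $\R$ only if it is constant. Finally, $T$ is constant exactly when $T'(0)=A^\flat-B^\flat$ vanishes.
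\end{proof}

Choose a basis $\xi_1,\dots,\xi_n$ of the complex linear forms on $\g$ consisting of generalized eigenvectors of the transpose of $A$. Let $v_1,\dots,v_n$ be the real parts of the corresponding eigenvalues. The \emph{homogeneous degree} of $\xi_1^{i_1}\cdots\xi_n^{i_n}$ is $\sum_ki_kv_k$. The span $V_d$ of the monomials of degree $d$ is finite-dimensional, and
\begin{equation}\label{Vd}
P\circ\delta_r=r^d\exp(\ln(r)J_d)P,\qquad P\in V_d,
\end{equation}
for an operator $J_d$ on $V_d$ with purely imaginary spectrum. We set
\[
\alpha=\tr(A)(1/p-1),\qquad \Pp_p^A=\bigoplus\nolimits_{d\leq\alpha}V_d .
\]
The norms of $\exp(\pm tJ_d)$ grow at most polynomially in $t$. Hence $\Pp^A_p$ consists exactly of the polynomials that are $O((1+\rho_A)^{\alpha+\eps})$ for every $\eps>0$. In particular it is invariant under translations and dilations.

\section{Hardy spaces on $G$}\label{sec:hardy}
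We fix one integer $N$, so large that Lemma~\ref{lem:size} below holds for the finitely many groups, derivations and exponents under consideration. Write $\phi_r=r^{-D}\phi\circ\delta_{1/r}$. The quasi-norm of $H^p_A$ is invariant under left translations, and $\|f_r\|_{H^p_A}=r^\alpha\|f\|_{H^p_A}$.

For a ball $Q=\Bb(x,r)$ put $\tau_Q(u)=x\,\delta_r(u)$. We call $\varphi$ \emph{adapted} to $Q$ if $\varphi\circ\tau_Q$ lies in a fixed bounded subset of $\Ss$. For such $\varphi$ and fixed $C$,
\begin{equation}\label{adapted}
|\langle f,\varphi\rangle|\lesssim\mu(Q)\,\Mm f(z),\qquad z\in CQ .
\end{equation}
Indeed, if $z=\tau_Q(w)$, then $\langle f,\varphi\rangle=r^Df*\phi_r(z)$ with $\phi(v)=\varphi(\tau_Q(wv^{-1}))$. Averaging \eqref{adapted} over $Q$ gives
\begin{equation}\label{pairing}
|\langle f,\varphi\rangle|\lesssim r^{-\alpha}\|f\|_{H^p_A}.
\end{equation}
Thus $H^p_A$ embeds continuously in $\Ss'$, and by Fatou's lemma it is complete. If $f$ is a finite measure, approximate identities show that $|f|\lesssim(\Mm f)\mu$ whenever $\Mm f$ is locally integrable. If $f$ is a bounded function in $H^p_A$, then $\Mm f\in L^p\cap L^\infty$, so that $\Mm f$ and $f$ are integrable.

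\begin{remark}\label{rem:known}
If $A$ is diagonalizable with positive eigenvalues, $H^p_A$ is the space considered in \cite{FS,BvV}, by \cite[Theorem 3.30 and Corollary 4.17]{FS}. Single expansive automorphisms are covered as well. By the multiplicative Jordan decomposition, such an automorphism of $\g$ has the form $T=k\exp(A)$, where $A=A^\flat$ is admissible, $k$ commutes with $A$, and $\{k^j\colon j\in\mathbb Z\}$ is bounded. The maps $T^{-\lfloor\ln r\rfloor}\delta^A_r$ and their inverses are then bounded, so the grand maximal function of $(T^j)_{j\in\mathbb Z}$ is pointwise comparable to $\Mm_A$. For abelian $G$ this gives the spaces of~\cite{Bow}.
\end{remark}

The rest of this section is classical in the diagonalizable case \cite[Chapters 2 and 3]{FS}. We give proofs because we need it for all admissible $A$.

\subsection{Size and cancellation}
An \emph{atom} is a function $a$ that vanishes outside a ball $Q$, satisfies $\|a\|_\infty\leq\mu(Q)^{-1/p}$, and annihilates $\Pp^A_p$. The next lemma shows in particular that atoms form a bounded subset of $H^p_A$.

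\begin{lemma}\label{lem:size}
Let $N$ be large enough, and let $g$ be a complex measure concentrated on a ball $Q$ and annihilating $\Pp^A_p$. If $p<1$, then $\|g\|_{H^p_A}\lesssim\mu(Q)^{1/p-1}|g|(G)$. If $p=1$ and $g\in L^\kappa$ with $1<\kappa\leq\infty$, then $\|g\|_{H^1_A}\lesssim\mu(Q)^{1-1/\kappa}\|g\|_\kappa$.
\end{lemma}
\begin{proof}
We may assume that $Q=\Bb(e,1)$. By \eqref{powers} we have $\Mm g\lesssim Mg$ for large $N$. The norm of $\Mm g$ in $L^p(2Q)$ is therefore controlled by the weak type $(1,1)$ of $M$ if $p<1$, and by its boundedness on $L^\kappa$ if $p=1$.

Choose $\beta>\alpha$ such that no homogeneous degree lies in $(\alpha,\beta]$, and an integer $m$ such that $\|z\|^m\lesssim\rho(z)^\beta$ on $Q$. Let $\|\phi\|_N\leq1$. By \eqref{powers}, if $N$ is large, the derivatives of order at most $m$ of $z\mapsto\phi(z^{-1}w)$ are $O((1+\rho(w))^{-D-\beta})$ for $z$ in a fixed compact set. Take the Taylor polynomial of order $m-1$ at $e$ and discard its monomials of homogeneous degree greater than $\alpha$, which are $O(\rho^\beta)$ on $Q$. This gives $P_w\in\Pp^A_p$ with
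\[
|\phi(z^{-1}w)-P_w(z)|\lesssim\rho(z)^\beta(1+\rho(w))^{-D-\beta},\qquad z\in Q.
\]
Let $\rho(x)\geq2$. For $r\geq1$ we use this with $w=\delta_{1/r}x$ and $z=\delta_{1/r}y$, $y\in Q$. Since $g$ annihilates $P_w\circ\delta_{1/r}$, we get
\[
|g*\phi_r(x)|\lesssim r^{-D-\beta}(\rho(x)/r)^{-D-\beta}|g|(G)=\rho(x)^{-D-\beta}|g|(G).
\]
For $r<1$ the same bound follows from the decay of $\phi$ alone. As $(D+\beta)p>D$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:moments}
Every compactly supported measure $g\in H^p_A$ annihilates $\Pp^A_p$.
\end{lemma}
\begin{proof}
Let $d\leq\alpha$ and $P\in V_d$, and let $\chi\in C_c^\infty$ equal $1$ near $e$. Averaging \eqref{adapted} over $\{r\leq\rho<2r\}$ we find, as $r\to\infty$,
\[
\Big|\int P\circ\delta_{1/r}\,dg\Big|=|\langle g,(\chi P)\circ\delta_{1/r}\rangle|\lesssim r^{-\alpha}\|\Mm g\|_{L^p(\{\rho\geq r\})}=o(r^{-d}).
\]
By \eqref{Vd}, the functional $\ell(P)=\int P\,dg$ on $V_d$ satisfies $\ell\circ\exp(-tJ_d)\to0$ as $t\to\infty$. The functionals with this property form a subspace invariant under the transpose of $J_d$. It contains no eigenvector, as the spectrum is imaginary, so it is zero.
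\end{proof}

\subsection{Atomic decompositions}
The following proof is that of Latter~\cite{Lat} and Folland and Stein~\cite{FS}, which becomes shorter for bounded functions.

\begin{lemma}\label{lem:atomic}
Every bounded function $f\in H^p_A$ can be written as $f=\sum_j\lambda_ja_j$, where the $a_j$ are atoms, $\sum_j|\lambda_j|^p\lesssim\|f\|_{H^p_A}^p$, and the series converges absolutely in $L^1$.
\end{lemma}
\begin{proof}
The sets $\Omega_k=\{\Mm f>2^k\}$, $k\in\mathbb Z$, are open, have finite measure, and are empty for large $k$. Cover $\Omega_k$ by balls $Q^k_i=\Bb(x^k_i,r^k_i)$, with $r^k_i=\dist(x^k_i,G\setminus\Omega_k)/10$, such that the balls $\frac15Q^k_i$ are disjoint. If $l\geq k$ and $2Q^l_j$ meets $2Q^k_i$, then $r^l_j\leq\frac32r^k_i$. Hence each $2Q^k_i$ meets boundedly many balls $2Q^k_j$.

Fix $0\leq\chi\in C_c^\infty(\Bb(e,2))$ equal to $1$ on $\Bb(e,1)$. Divide each function $\chi\circ\tau_{Q^k_i}^{-1}$ by their sum over $i$. This gives functions $\zeta^k_i\geq0$, supported in $2Q^k_i$, with $\sum_i\zeta^k_i=\one_{\Omega_k}$ and $\zeta^k_i\gtrsim1$ on $Q^k_i$. By the comparison of radii, $\zeta^k_i$ is adapted to $Q^k_i$, and $\zeta^k_i\zeta^{k+1}_j$ is adapted to $Q^{k+1}_j$.

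Let $\Pi^k_i$ be the orthogonal projection onto $\Pp^A_p$ in $L^2$ of the probability measure proportional to $\zeta^k_i\mu$. The elements of an orthonormal basis, composed with $\tau_{Q^k_i}$, lie in a fixed bounded subset of $\Pp^A_p$. Since $11Q^k_i$ meets $G\setminus\Omega_k$, estimate \eqref{adapted} gives
\[
|\Pi^k_if|\lesssim2^k\ \text{ on }2Q^k_i,\qquad|\Pi^{k+1}_j(f\zeta^k_i)|\lesssim2^k\ \text{ on }2Q^{k+1}_j .
\]
Put $T_kg=\sum_j(g-\Pi^k_jg)\zeta^k_j$ and
\begin{align*}
h^k_i&=(f-\Pi^k_if)\zeta^k_i-T_{k+1}(f\zeta^k_i)\\
&=f\zeta^k_i\one_{G\setminus\Omega_{k+1}}-(\Pi^k_if)\zeta^k_i+\sum\nolimits_j\Pi^{k+1}_j(f\zeta^k_i)\,\zeta^{k+1}_j .
\end{align*}
The second expression shows that $h^k_i$ vanishes outside $8Q^k_i$ and that $|h^k_i|\lesssim2^k$. The first shows that it annihilates $\Pp^A_p$. So $h^k_i=\lambda^k_ia^k_i$ with $a^k_i$ an atom and $\lambda^k_i\asymp2^k\mu(Q^k_i)^{1/p}$. Moreover,
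\[
\sum_{k,i}(\lambda^k_i)^p\lesssim\sum_k2^{kp}\mu(\Omega_k)\lesssim\|\Mm f\|_p^p,\qquad\sum_{k,i}\|h^k_i\|_1\lesssim\|\Mm f\|_1<\infty .
\]
Finally, $\sum_ih^k_i=T_kf-T_{k+1}f$, while $T_kf=0$ for large $k$ and $\|f-T_kf\|_\infty\lesssim2^k$. Therefore $f=\sum_{k,i}h^k_i$.
\end{proof}

For an open set $\Omega$ we use the seminorm
\[
\|u\|_{BMO(\Omega)}=\sup_{Q\subseteq\Omega}\frac1{\mu(Q)^2}\int_Q\int_Q|u(x)-u(x')|\,d\mu(x)\,d\mu(x'),
\]
the supremum being over balls. It is comparable to the usual one, and it does not increase under truncation. Also, $\|u\|_{BMO(G)}\asymp\sup_a|\int ua\,d\mu|$, where $a$ runs over the atoms for $p=1$.

\begin{lemma}\label{lem:duality}
If $g\in H^1_A$ is a finite measure and $u$ is a bounded Borel function, then $|\int u\,dg|\lesssim\|u\|_{BMO(G)}\|g\|_{H^1_A}$.
\end{lemma}
\begin{proof}
We have seen that $g\in L^1$. Let $0\leq\psi\in C_c^\infty$ have integral $1$. The functions $\psi_r*g$ are bounded and tend to $g$ in $L^1$ as $r\to0$. They satisfy $\Mm(\psi_r*g)\leq\psi_r*\Mm g$, so $\|\psi_r*g\|_{H^1_A}\leq\|g\|_{H^1_A}$. Apply Lemma~\ref{lem:atomic} to them and let $r\to0$.
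\end{proof}

\section{Homeomorphisms preserving $BMO$}\label{sec:bmo}
In this section $X$ and $Y$ are metric spaces in which closed balls are compact. The space $X$ carries a doubling measure $\mu$ without atoms. The space $Y$ carries a measure $\nu$ with $\nu(\Bb(y,r))\asymp r^D$ for all $y\in Y$ and $r>0$. We also assume the following, for some $C_0\geq1$.
\begin{enumerate}
\item[(R)] For distinct $y,y'\in Y$ there is an unbounded path $\gamma\colon[0,\infty)\to Y$ with $\gamma(0)=y$ and $\gamma(1)=y'$, such that $d(y,\gamma(t))\leq C_0d(y,y')$ for $t\leq1$ and $d(y,\gamma(t))\geq d(y,y')/C_0$ for $t\geq1$.
\end{enumerate}
Homogeneous groups satisfy all these assumptions, with $\gamma(t)=y\,\delta_t(y^{-1}y')$.

Let $F\colon\Omega\to\Omega'$ be a homeomorphism between open subsets of $X$ and $Y$. We study the condition
\begin{equation}\label{bmomap}
\|u\circ F\|_{BMO(\Omega)}\leq K\|u\|_{BMO(Y)}\quad\text{for all bounded Borel $u$ on $Y$}.
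\end{equation}
It holds in particular if composition with $F$ is bounded from $BMO(\Omega')$ to $BMO(\Omega)$.

\begin{theorem}\label{thm:bmo}
\textup{(i)} If \eqref{bmomap} holds, then $F$ is quasiconformal: for every $x\in\Omega$,
\[
\limsup_{s\to0}\frac{\sup\{d(Fx,Fx')\colon d(x,x')\leq s\}}{\inf\{d(Fx,Fx')\colon d(x,x')\geq s\}}\leq H,
\]
where $H$ depends only on $K$ and on the constants of $X$ and $Y$.

\textup{(ii)} If $\Omega=X$ and $\Omega'=Y$, then \eqref{bmomap} holds for some $K$ if and only if $F$ is quasisymmetric and satisfies \eqref{Ainf}.
\end{theorem}

For Borel sets $E\subseteq\Omega$ and $E'\subseteq Y$ and a ball $Q\subseteq\Omega$, we write
\[
\omega(E)=\nu(F(E)),\qquad\sigma_Q(E')=\mu(Q\cap F^{-1}(E'))/\mu(Q).
\]
We first show that the probability measure $\sigma_Q$ is essentially spread over a single ball $Q^*$. We then show that all of $F(Q)$ lies in a fixed multiple of $Q^*$. Constants may depend on $K$ and on the constants of $X$ and $Y$.

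\subsection{The ball carrying the image of a ball}
Testing \eqref{bmomap} on functions that separate two sets is Gotoh's idea~\cite{Got}. We need only the simplest such functions.

\begin{lemma}\label{lem:test}
There is $C_1$ with the following property. If $L>0$ and $E\subseteq\Bb(y,r/2)$ is a Borel set with $\nu(E)<\exp(-L)r^D/C_1$, then there is a Borel function $u\colon Y\to[0,L]$ with $u=L$ on $E$, $u=0$ outside $\Bb(y,r)$, and $\|u\|_{BMO(Y)}\leq C_1$.
\end{lemma}
\begin{proof}
By outer regularity we may assume that $E$ is open and nonempty. Then $M\one_E=1$ on $E$. A ball that meets both $E$ and the complement of $\Bb(y,r)$ has radius at least $r/4$. So $M\one_E\leq\exp(-L)$ outside $\Bb(y,r)$ if $C_1$ is large. By the inequality of Coifman and Rochberg~\cite{CR}, whose proof uses only doubling and the weak type of $M$, the mean of $(M\one_E)^{1/2}$ on any ball is at most a constant times its infimum there. Jensen's inequality gives $\|\ln M\one_E\|_{BMO(Y)}\lesssim1$. Take $u=\max\{0,L+\ln M\one_E\}$.
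\end{proof}

Assume \eqref{bmomap} for the next three lemmas. With $E,y,r,L$ as in Lemma~\ref{lem:test}, we obtain for every ball $Q\subseteq\Omega$ that
\begin{equation}\label{separation}
\sigma_Q(E)\,\sigma_Q(Y\setminus\Bb(y,r))\leq C_1K/L .
\end{equation}
Since $\sigma_Q$ has no atoms, the radii of the balls of $\sigma_Q$-measure at least $1/2$ have a positive infimum. We may thus fix a ball $Q^*=\Bb(c_Q,r_Q)$ such that
\begin{equation}\label{Qstar}
\sigma_Q(Q^*)\geq\tfrac12,\qquad\sigma_Q(\Bb(y,r))<\tfrac12\quad\text{for all }y\in Y,\ r\leq r_Q/2 .
\end{equation}

\begin{lemma}\label{lem:spread}
For every $\eps>0$ there are $\lambda,c>0$ such that, for all balls $Q\subseteq\Omega$,
\begin{enumerate}
\item[(i)] $\sigma_Q(Y\setminus\lambda Q^*)<\eps$;
\item[(ii)] every Borel set $E$ with $\sigma_Q(E)\geq\eps$ has $\nu(E)\geq c\,r_Q^D$.
\end{enumerate}
In particular,
\begin{equation}\label{fat}
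\nu(F(Q)\cap Q^*)\gtrsim r_Q^D .
\end{equation}
\end{lemma}
\begin{proof}
For (i), apply \eqref{separation} with $E=Q^*$, $y=c_Q$ and $r=\lambda r_Q$. For large $\lambda$ we may take $L\asymp\ln\lambda$, which gives $\sigma_Q(Y\setminus\lambda Q^*)\lesssim1/\ln\lambda$.

For (ii), choose $\lambda$ as in (i) for $\eps/2$, and cover $\lambda Q^*$ by $m$ balls $\Bb(y_i,r_Q/4)$, with $m$ depending only on $\lambda$. Suppose that $\nu(E)<\exp(-L)(r_Q/2)^D/C_1$. By \eqref{Qstar}, the complement of $\Bb(y_i,r_Q/2)$ has $\sigma_Q$-measure greater than $1/2$. So \eqref{separation} gives $\sigma_Q(E\cap\Bb(y_i,r_Q/4))\leq2C_1K/L$. Hence $\sigma_Q(E)<\eps/2+2mC_1K/L$, which is less than $\eps$ for large $L$.

Finally, \eqref{fat} is (ii) for the set $F(Q)\cap Q^*$.
\end{proof}

\begin{lemma}\label{lem:neighbours}
If $Q'\subseteq Q\subseteq\Omega$ are balls with $\mu(Q')\geq\eps\mu(Q)$, then $r_{Q'}\asymp r_Q$ and $d(c_{Q'},c_Q)\lesssim r_Q$, with constants depending on $\eps$.
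\end{lemma}
\begin{proof}
We have $\sigma_Q\geq\eps\sigma_{Q'}$. Thus $\sigma_Q((Q')^*)\geq\eps/2$, and Lemma~\ref{lem:spread}(ii) gives $r_{Q'}\gtrsim r_Q$. If $\lambda$ is chosen in Lemma~\ref{lem:spread}(i) for $\eps/2$, then $\sigma_{Q'}(\lambda Q^*)>1/2$. By \eqref{Qstar}, it follows that $r_{Q'}<2\lambda r_Q$ and that $\lambda Q^*$ meets $(Q')^*$.
\end{proof}

\subsection{From measure to distance}
So far, a part of $Q$ of small measure could be sent far from $Q^*$. We now exclude this. The selection of a good radius below is a discrete relative of Gehring's oscillation lemma~\cite{Geh}.

\begin{lemma}\label{lem:spikes}
There is $\Lambda$ such that $F(Q)\subseteq\Lambda Q^*$ for every ball $Q$ with $3Q\subseteq\Omega$.
\end{lemma}
\begin{proof}
Let $Q=\Bb(x_0,s)$, and let $x\in Q$ be such that $R:=d(Fx,c_Q)/C_0>0$. We must show that $R\lesssim r_Q$.

Take the path $\gamma$ of (R) for $y=c_Q$ and $y'=Fx$. Follow it from time $1$ until it first leaves the bounded open set $F(2Q)$. This arc lies in the image of the compact ball $\{z\colon d(z,x_0)\leq2s\}$. Its preimage is therefore a path from $x$ to a point outside $2Q$. Hence for every $t\in[s,2s]$ there is a point $x_t$ with
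\begin{equation}\label{far}
d(x_t,x_0)=t,\qquad d(Fx_t,c_Q)\geq R .
\end{equation}
For $k\geq0$ put $Q_{k,t}=\Bb(x_t,2^{-k}s)\subseteq3Q$, and write $Q_{k,t}^*=\Bb(c_{k,t},r_{k,t})$. Let
\[
T_k=\big\{t\in[s,2s]\colon Q^*_{k,t}\subseteq\Bb(c_Q,R)\ \text{ and }\ r_{k,t}>2^{-k/(2D)}R\big\}.
\]
Consider a subset of $T_k$ whose points are at mutual distance at least $2^{1-k}s$. The corresponding balls $Q_{k,t}$ are disjoint by \eqref{far}. Since $F$ is injective, the sets $F(Q_{k,t})\cap Q^*_{k,t}$ are disjoint subsets of $\Bb(c_Q,R)$. By \eqref{fat}, each has measure $\gtrsim2^{-k/2}R^D$. So the subset has $O(2^{k/2})$ elements, and $T_k$ has outer Lebesgue measure $O(2^{-k/2}s)$.

Lemma~\ref{lem:neighbours} provides $C_2$ such that $d(c_{k+1,t},c_{k,t})+r_{k+1,t}\leq C_2r_{k,t}$ for all $k$ and $t$. Fix $k_0$, independent of $Q$ and $x$, so large that the outer measures of the sets $T_k$ with $k\geq k_0$ add up to less than $s$, and that
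\[
C_2\sum\nolimits_{k\geq k_0}2^{-k/(2D)}\leq1/4 .
\]
Pick $t\in[s,2s]$ belonging to none of these sets, and put $q_k=d(c_{k,t},c_Q)+r_{k,t}$. Then
\[
Q^*_{k,t}\subseteq\Bb(c_Q,q_k),\qquad q_{k+1}\leq q_k+C_2r_{k,t}.
\]
Comparing both $Q_{k_0,t}$ and $Q$ with $3Q$ by Lemma~\ref{lem:neighbours}, we get $q_{k_0}\leq C_3r_Q$.

Suppose that $R\geq4C_3r_Q$. We claim that $q_k\leq R/2$ for all $k\geq k_0$. This is true for $k_0$. If it holds for all $j$ with $k_0\leq j\leq k$, then $r_{j,t}\leq2^{-j/(2D)}R$ for these $j$, because $t\notin T_j$. Hence $q_{k+1}\leq R/4+R/4$, proving the claim.

Since $F(Q_{k,t})$ meets $Q^*_{k,t}$, there are points $z_k\to x_t$ with $d(Fz_k,c_Q)<R/2$. By continuity this contradicts \eqref{far}. Therefore $R<4C_3r_Q$.
\end{proof}

Let $3Q\subseteq\Omega$. By Lemma~\ref{lem:spikes} and \eqref{fat} we have $\omega(Q)\asymp r_Q^D$. Together with Lemma~\ref{lem:neighbours}, this gives
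\begin{equation}\label{regular}
\begin{gathered}
(\diam F(Q))^D\lesssim\omega(Q),\\
\omega(Q)\lesssim_\eps\omega(Q')\quad\text{for all balls $Q'\subseteq Q$ with $\mu(Q')\geq\eps\mu(Q)$}.
\end{gathered}
\end{equation}
The next lemma uses only these two properties, and not \eqref{bmomap} itself.

\begin{lemma}\label{lem:distance}
Suppose that \eqref{regular} holds whenever $3Q\subseteq\Omega$. Let $x\neq x'$ be points of $\Omega$, and put $s=d(x,x')$ and $t=d(Fx,Fx')$. If $\Bb(x,6s)\subseteq\Omega$ and $\Bb(Fx,2C_0t)\subseteq\Omega'$, then
\[
t^D\asymp\omega(\Bb(x,s)).
\]
\end{lemma}
\begin{proof}
Let $Q=\Bb(x,2s)$. By \eqref{regular}, $t^D\lesssim\omega(Q)\asymp\omega(\Bb(x,s))$.

For the reverse inequality, join $Fx$ to $Fx'$ by the arc $\gamma([0,1])$ of (R), which lies in $\Omega'$. Given an integer $m\geq1$, choose points $x_1,\dots,x_m$ on its preimage with $d(x,x_j)=js/m$. The balls $Q_j=\Bb(x_j,s/(2m))$ are disjoint and contained in $Q$, and $3Q_j\subseteq\Omega$. By \eqref{regular} there is $c_m>0$ with $\omega(Q_j)\geq c_m\omega(Q)$.

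Suppose that $t^D\leq c_m\omega(Q)$. Let $Q_j'$ be the last of the balls $2^{-k}Q_j$, $k\geq0$, whose $\omega$-measure is at least $t^D$. It exists because $\omega$ has no atoms. By \eqref{regular}, $\omega(Q_j')\lesssim t^D$ and $\diam F(Q_j')\lesssim t$, with constants independent of $m$. As $d(Fx_j,Fx)\leq C_0t$, the disjoint sets $F(Q_j')$ all lie in a ball $\Bb(Fx,Ct)$. Comparing measures gives $m\leq C_4$, with $C_4$ independent of $m$. Fixing $m>C_4$, we conclude that $t^D>c_m\omega(Q)$.
\end{proof}

The converse implication rests on the following standard reverse H\"older estimate.

\begin{lemma}\label{lem:RH}
Let $F\colon X\to Y$ be a quasisymmetric homeomorphism satisfying \eqref{Ainf}. There is $\kappa>1$ such that, for every ball $Q$, the set $F(Q)$ lies in a ball $Q'$ and $\sigma_Q=h\nu$ with $\|h\|_\kappa\lesssim\nu(Q')^{1/\kappa-1}$.
\end{lemma}
\begin{proof}
Let $x$ be the centre of $Q$ and $R=\dist(Fx,Y\setminus F(Q))$. By quasisymmetry,
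\[
\Bb(Fx,R)\subseteq F(Q)\subseteq Q':=\Bb(Fx,2\eta(1)R).
\]
So \eqref{Ainf} gives $\sigma_Q(E)\lesssim(\nu(E)/\nu(Q'))^\theta$ for all Borel sets $E$, where we may assume that $\theta<1$. Thus $\sigma_Q$ has a density $h$. Taking $E=\{h>t\}$, for which $\sigma_Q(E)\geq t\nu(E)$, we find
\[
\nu(\{h>t\})\lesssim\nu(Q')\,(t\,\nu(Q'))^{-1/(1-\theta)}.
\]
Any $\kappa$ with $1<\kappa<1/(1-\theta)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bmo}]
(i) Fix $x$. Since $F^{-1}$ is continuous, Lemma~\ref{lem:distance} applies to all $x'$ with $d(Fx,Fx')$ smaller than some $t_0>0$. For small $s$, the numerator in (i) is therefore $\lesssim\omega(\Bb(x,s))^{1/D}$, and the denominator is $\gtrsim\min\{t_0,\omega(\Bb(x,s))^{1/D}\}$. Since $\omega(\Bb(x,s))\to0$, the claim follows.

(ii) Suppose that \eqref{bmomap} holds. By Lemma~\ref{lem:distance},
\begin{equation}\label{distance}
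d(Fx,Fx')^D\asymp\omega(\Bb(x,d(x,x'))),\qquad x\neq x' ,
\end{equation}
and $\omega$ is doubling by \eqref{regular}. Being homeomorphic to $Y$, the space $X$ is connected and unbounded. So $\Bb(x,2s)\setminus\Bb(x,s)$ contains a ball of radius $s/2$, and $\omega(\Bb(x,s))\leq(1-c)\,\omega(\Bb(x,2s))$ for some $c>0$. It follows that
\[
\omega(\Bb(x,ts))\lesssim\max\{t^b,t^{1/b}\}\,\omega(\Bb(x,s))
\]
for some $b>0$ and all $s,t>0$. With \eqref{distance}, this shows that $F$ is quasisymmetric.

To prove \eqref{Ainf}, let $E\subseteq Q$. By Lemma~\ref{lem:spikes}, $F(Q)$ is covered by boundedly many balls $\Bb(y_i,r_Q/4)$. Let $L>0$ be such that $\omega(E)<\exp(-L)(r_Q/2)^D/C_1$. Let $u_i$ be the function of Lemma~\ref{lem:test} for $E_i=F(E)\cap\Bb(y_i,r_Q/4)$ and $r=r_Q/2$. Then $u_i\circ F$ has bounded $BMO$ norm and, by \eqref{Qstar}, vanishes on at least half of $Q$. Its mean on $Q$ is therefore $O(1)$. The John--Nirenberg inequality \cite[Section 3.3]{BB} gives $\sigma_Q(E_i)\lesssim\exp(-\theta L)$ for some $\theta>0$. Summing over $i$ and optimizing in $L$, we obtain
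\[
\mu(E)/\mu(Q)\lesssim(\omega(E)/r_Q^D)^\theta .
\]
This bound is trivial if no such $L$ exists. As $r_Q^D\asymp\omega(Q)$, it is \eqref{Ainf}.

Conversely, let $F$ be quasisymmetric and satisfy \eqref{Ainf}. In the notation of Lemma~\ref{lem:RH}, let $u_{Q'}$ be the mean of $u$ on $Q'$. By the inequalities of H\"older and John--Nirenberg,
\[
\frac1{\mu(Q)}\int_Q|u\circ F-u_{Q'}|\,d\mu=\int_{Q'}|u-u_{Q'}|\,h\,d\nu\lesssim\|u\|_{BMO(Y)}.\qedhere
\]
\end{proof}

\section{Inclusions of Hardy spaces}\label{sec:proofs}
We return to homogeneous groups, normalized as in \eqref{normalization}. By Lemmas~\ref{lem:size} and~\ref{lem:atomic}, $F_*$ is bounded from $H^p_A(G)$ to $H^p_B(G')$ if and only if
\begin{equation}\label{atoms}
\sup\{\|F_*a\|_{H^p_B}\colon a\text{ an atom of }H^p_A\}<\infty .
\end{equation}
Indeed, the series of Lemma~\ref{lem:atomic} converges in $L^1$. So $F_*f=\sum_j\lambda_jF_*a_j$ in total variation, and $(\Mm_BF_*f)^p\leq\sum_j|\lambda_j|^p(\Mm_BF_*a_j)^p$.

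\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the three parts in turn.

\smallskip
\noindent\textbf{Step 1.} (\emph{Case $p=1$}).
Suppose that \eqref{atoms} holds, and let $u$ be a bounded Borel function on $G'$. By Lemma~\ref{lem:duality},
\[
\Big|\int_G(u\circ F)\,a\,d\mu\Big|=\Big|\int_{G'}u\,d(F_*a)\Big|\lesssim\|u\|_{BMO(G')}
\]
for all atoms $a$. This is \eqref{bmomap}, so Theorem~\ref{thm:bmo}(ii) applies.

Conversely, let $F$ be quasisymmetric and satisfy \eqref{Ainf}. If $a$ is an atom on $Q$, then $F_*a$ has integral zero and $|F_*a|\leq\sigma_Q$. Lemmas~\ref{lem:RH} and~\ref{lem:size} give \eqref{atoms}.

\smallskip
\noindent\textbf{Step 2.} (\emph{Case $p<1$}).
Suppose that \eqref{atoms} holds. Fix $\varphi\in C_c^\infty(G')$, supported in the unit ball, with $0\leq\varphi\leq1$ and $\varphi(e)=1$. Given $x,x'\in G$ with $R:=d_B(Fx,Fx')>0$, put
\[
u=\varphi\circ\tau_{\Bb(Fx,R)}^{-1}\circ F .
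\]
Then $u(x)=1$ and $u(x')=0$. By \eqref{pairing}, $|\int ua\,d\mu|\lesssim R^{-\alpha}$ for all atoms $a$.

Choose $\psi\in C_c^\infty(G)$, supported in the unit ball, with $\int\psi P\,d\mu=P(e)$ for all $P\in\Pp^A_p$. Put $\psi_{z,r}=\psi_r(z^{-1}\,\cdot\,)$. By invariance, $\int\psi_{z,r}P\,d\mu=P(z)$ for these $P$. So $\psi_{z,r}-\psi_{z,r/2}$ is a bounded multiple of $r^\alpha$ times an atom. Since $\alpha>0$ and $\int u\psi_{z,r}\,d\mu\to u(z)$ as $r\to0$, a telescoping sum gives
\[
\Big|u(z)-\int u\psi_{z,r}\,d\mu\Big|\lesssim(r/R)^\alpha .
\]
Take $r=cR$, with $c>0$ so small that the left-hand side is at most $1/4$. Using this for $z=x$ and $z=x'$, we get
\[
\tfrac12\leq\|\psi_{x,r}-\psi_{x',r}\|_1=\|\psi-\psi(w^{-1}\,\cdot\,)\|_1,\qquad w=\delta_{1/r}(x^{-1}x').
\]
Translation is continuous in $L^1$, so $\rho_A(w)\gtrsim1$. That is, $d_A(x,x')\gtrsim R$, and $F$ is Lipschitz.

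Now let $P\in\Pp^B_p$. For every atom $a$, the measure $F_*a$ has compact support, so Lemma~\ref{lem:moments} gives $\int(P\circ F)\,a\,d\mu=0$. As $\Pp^A_p$ is finite-dimensional, $P\circ F$ coincides on each ball with an element of $\Pp^A_p$. Hence $P\circ F\in\Pp^A_p$.

Conversely, suppose that $F$ has these two properties, and let $a$ be an atom on $Q$. Then $F_*a$ is concentrated on a ball of measure $O(\mu(Q))$, has total variation at most $\mu(Q)^{1-1/p}$, and annihilates $\Pp^B_p$. Lemma~\ref{lem:size} gives \eqref{atoms}.

\smallskip
\noindent\textbf{Step 3.} (\emph{Case $p\leq1/2$}).
Here $\alpha\geq D$, while the real part of each eigenvalue of $B$ is at most $\tr(B)=D$. So $\Pp^B_p$ contains all linear forms, and the condition in (b) makes $F$ a Lipschitz polynomial map. For fixed $h\in G$, the map $x\mapsto F(x)^{-1}F(xh)$ is then polynomial and bounded, hence constant. This says that $\Phi=F(e)^{-1}F$ is a homomorphism. Being a homeomorphism, it is an isomorphism.

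The function $\rho_B\circ\Phi$ is a quasi-norm for the admissible derivation $\Phi^{-1}B\Phi$ of $\g$, and $\rho_B\circ\Phi\lesssim\rho_A$. Proposition~\ref{prop:norms} yields $\Phi^{-1}B^\flat\Phi=A^\flat$.

Conversely, this identity gives $\rho_B\circ\Phi\asymp\rho_A$. So $F=y_0\Phi$ is bi-Lipschitz and polynomial. It pulls $\Pp^B_p$ back into $\Pp^A_p$, by the description of these spaces in terms of growth.
\end{proof}

\begin{remark}\label{rem:sharp}
Step 3 works as soon as $\alpha$ is at least the largest real part of an eigenvalue of $B$. On $\R^n$ with the usual dilations this means $p\leq n/(n+1)$. For $n/(n+1)<p<1$, on the other hand, $\Pp_p$ consists of the constants, and every Lipschitz homeomorphism satisfies (b). The case $n=1$ shows that $1/2$ cannot be increased in (c).
\end{remark}

The next corollary applies, for instance, to two homogeneous group laws on the same vector space, with $F$ the identity.

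\begin{corollary}\label{cor:bilip}
Let $F\colon G\to G'$ be a homeomorphism preserving Haar measure. If $F_*$ is bounded from $H^p_A(G)$ to $H^p_B(G')$ for some $p\in(0,1]$, then $F$ is bi-Lipschitz.
\end{corollary}
\begin{proof}
Here $\omega=\mu$. Condition \eqref{regular} holds for $p=1$ because \eqref{bmomap} does, and for $p<1$ because $F$ is Lipschitz. Lemma~\ref{lem:distance} gives $d_B(Fx,Fx')^D\asymp d_A(x,x')^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
By \eqref{normalization}, the condition $A^\flat=cB^\flat$ means $A^\flat=B^\flat$.

Suppose that $H^p_A\subseteq H^q_B$. Both spaces are complete and embed continuously in $\Ss'$, so the inclusion is bounded by the closed graph theorem. Let $a\neq0$ be an atom of $H^p_A$, and put $a_r=r^{-D}a\circ\delta^A_{1/r}$. Since $|a_r|\lesssim\Mm_Ba_r$,
\[
r^{D(1/q-1)}\|a\|_q=\|a_r\|_q\lesssim\|a_r\|_{H^q_B}\lesssim\|a_r\|_{H^p_A}\lesssim r^{D(1/p-1)}
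\]
for all $r>0$. Hence $p=q$. Corollary~\ref{cor:bilip}, applied to the identity map, gives $\rho_A\asymp\rho_B$. By Proposition~\ref{prop:norms}, $A^\flat=B^\flat$.

Conversely, if $A^\flat=B^\flat$, the maps $S_r=\delta^A_{1/r}\delta^B_r$ and their inverses are uniformly bounded, by Proposition~\ref{prop:norms}. So $\|\phi\circ S_r\|_N\asymp\|\phi\|_N$. Since $\phi\circ\delta^A_{1/r}=(\phi\circ S_r)\circ\delta^B_{1/r}$, we conclude that $\Mm_Af\asymp\Mm_Bf$ pointwise.
\end{proof}

In two situations even the continuity of $F$ can be dropped.

\begin{proposition}\label{prop:borel}
Let $F\colon G\to G'$ be a Borel map. Suppose either that $p<1$, or that $p=1$ and $F$ is a bijection preserving Haar measure. Then $F_*$ is bounded from $H^p_A(G)$ to $H^p_B(G')$ if and only if $F$ agrees almost everywhere with a Lipschitz map that pulls $\Pp^B_p$ back into $\Pp^A_p$.
\end{proposition}
\begin{proof}
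The criterion \eqref{atoms} holds for all Borel maps. Let $G_0$ be the set of points of approximate continuity of $F$, which has full measure.

Let $p<1$. In Step 2, the Lipschitz estimate used continuity only through the limit $\int u\psi_{z,r}\,d\mu\to u(z)$, which holds for $z\in G_0$. So \eqref{atoms} implies that $F$ is Lipschitz on $G_0$. The rest of Step 2 applies verbatim to its Lipschitz extension to $G$.

Let $p=1$ and assume \eqref{atoms}. As in Step 1 we obtain \eqref{bmomap}. Lemmas~\ref{lem:spread} and~\ref{lem:neighbours} do not use continuity. For $Q=\Bb(x,s)$, estimate \eqref{fat} gives $r_Q^D\lesssim\mu(Q)$, that is, $r_Q\lesssim s$. If $x\in G_0$, the centres of the balls $(2^{-k}Q)^*$ therefore tend to $Fx$. Summing the estimates of Lemma~\ref{lem:neighbours} along these balls, we get $d_B(Fx,c_Q)\lesssim s$. For $x,x'\in G_0$ at distance $s$, comparing $\Bb(x,s)$ and $\Bb(x',s)$ with $\Bb(x,2s)$ now gives $d_B(Fx,Fx')\lesssim s$. Conversely, if $F$ agrees almost everywhere with a Lipschitz map, then $F_*a=a\circ F^{-1}$ is a bounded multiple of an atom.
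\end{proof}

We close with two consequences for $BMO$. The first sharpens the corresponding result of~\cite{BvV}. The second removes the differentiability assumption from the main theorem of~\cite{KMS}.

\begin{corollary}
\textup{(i)} Let $BMO_A$ and $BMO_B$ be the spaces on $G$ defined by two admissible derivations. Then $BMO_B\subseteq BMO_A$ if and only if $A^\flat=cB^\flat$ for some $c>0$.

\textup{(ii)} Let $G$ be a stratified group of dimension at least two, with its standard dilations, and let $F$ be a homeomorphism of $G$. Then $F$ satisfies \eqref{bmomap} if and only if $F_*$ is bounded on $H^1(G)$, and this holds if and only if $F$ is quasiconformal.
\end{corollary}
\begin{proof}
(i) An inclusion is bounded modulo constants, by the closed graph theorem. So the identity map satisfies \eqref{bmomap}, and \eqref{distance} gives $\rho_A\asymp\rho_B$. Conversely, equivalent quasi-norms define the same $BMO$. Now apply Proposition~\ref{prop:norms}.

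(ii) The first two conditions are equivalent by Theorems~\ref{thm:bmo}(ii) and~\ref{thm:main}(a). They imply the third by Theorem~\ref{thm:bmo}(i). Conversely, quasiconformal homeomorphisms of such a group are known to preserve $BMO$; see \cite[Lemma 3.2]{KMS}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(a) characterizes the maps, but it does not list the pairs of homogeneous groups between which such a map exists. That question leads to the quasisymmetric classification of homogeneous groups, which we do not address. For stratified groups with their standard dilations, Pansu's theorem~\cite{Pan} shows that $G$ and $G'$ must be isomorphic.
\end{remark}

\end{document}
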